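\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\KK}{\mathcal{K}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title[Unramified alternating covers with split points]{Unramified alternating covers with split points for curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unramified covers of a curve over a finite field in which a given set of points splits completely are classified by a profinite group with finite abelianization.
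We show that over every finite field there is a curve, with a rational point, for which this group has every alternating group $A_n$ as a quotient.
This answers the function field analogue of a question of Leshin~\cite{leshin}.
Moreover, the number of $A_n$-covers grows faster than any power of $n$.
The covers are given by explicit nonlinear systems of equations whose ramification does not depend on the number of variables.
As applications, we obtain asymptotically good families of Galois covers with alternating groups, and we show that the profinite group in question is not positively finitely generated.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a finite field $\F_q$ of characteristic $p$. By a curve we mean a smooth, projective, geometrically connected curve over $\F_q$.
Given the function field $K$ of a curve $C$ and a finite nonempty set $S$ of places of $K$, we write $\pi_1(K,S)$ for the Galois group of the maximal everywhere unramified extension of $K$ in which all places of $S$ split completely.
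The set $S$ plays the role of the archimedean places. In particular, the abelianization of $\pi_1(K,S)$ is the class group of the ring of $S$-integers, which is finite~\cite{rosen}.
Thus $\pi_1(K,S)$ is the counterpart of the Galois group of the maximal unramified extension of a number field.

If $S$ consists of rational points and $C$ has genus $g(C) \geq 2$, then every finite quotient of $\pi_1(K,S)$ gives a curve $C'$ with
\begin{equation} \label{eqn:ratio}
    \frac{\# C'(\F_q)}{g(C') - 1} \geq \frac{\# S}{g(C) - 1}.
\end{equation}
So quotients of growing order give an \emph{asymptotically good} family, that is, a family of curves whose number of points is at least proportional to their genus.
For this reason large quotients are hard to produce, and there are two classical sources of them. The first is the theorem of Golod and Shafarevich.

\begin{theorem}{\cite{serre}}
    For every $q$ there are a curve over $\F_q$ and a nonempty set $S$ of rational points on it for which $\pi_1(K,S)$ has an infinite prosolvable quotient.
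\end{theorem}

The second source is the monodromy of families of abelian varieties, which gives linear groups.
Ihara~\cite{ihara} used Shimura curves and their supersingular points when $q$ is a square, and Frey, Kani and V\"olklein~\cite{FKV} found further examples of linear type.
Recently, Keller and Pagano~\cite{KP} constructed an infinite unramified tower of curves with a split point over $\mathbb{Q}$.

The alternating groups lie outside the reach of both sources.
For each $n$ there are quadratic number fields with an unramified $A_n$-extension~\cite{yamamoto, kedlaya}, but these fields depend on $n$.
Leshin~\cite{leshin} asked whether one fixed number field can have unramified $A_n$-extensions for infinitely many $n$.
Roberts and Venkatesh~\cite{RV} studied the variant in which a fixed finite set of primes may ramify. They explain that the mass heuristic predicts only finitely many such fields in total, and they give evidence against this prediction by proving that many Hurwitz covers have alternating or symmetric monodromy.
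Over $\F_q(X)$, alternating extensions with a single branch point were constructed by Bary-Soroker, Entin and Fehm~\cite{BEF} and by Entin and Pirani~\cite{EP}, continuing the work of Abhyankar. In those constructions the ramification is allowed to depend on $n$.

We answer the analogue of Leshin's question for the groups $\pi_1(K,S)$. We obtain every $n$, in every characteristic, with any prescribed splitting set.

\begin{theorem} \label{introthm:main}
    Let $K$ be a global function field, let $S$ be a finite nonempty set of places of $K$, and let $B > 0$.
    There is a finite separable extension $E/K$, in which $S$ splits completely, with the following property.
    For every $n \geq 3$, the field $E$ has an everywhere unramified Galois extension with group $A_n$ in which all places above $S$ split completely.

    Furthermore, for all sufficiently large $n$ there are at least $\exp\bigl( (\log n)^B \bigr)$ such extensions.
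\end{theorem}

\begin{corollary} \label{introcor:good}
    For every $q$ there is a curve $C$ over $\F_q$ which has, for every $n \geq 3$, an unramified Galois cover $C_n \to C$ over $\F_q$ with group $A_n$ and
    \begin{equation*}
        \frac{\# C_n(\F_q)}{g(C_n) - 1} = \frac{\# C(\F_q)}{g(C) - 1} > 0.
    \end{equation*}
\end{corollary}

\begin{corollary} \label{introcor:pfg}
    Let $E$ be as in Theorem~\ref{introthm:main} with $B > 1$, and let $S_E$ be the set of places above $S$.
    The number of maximal open subgroups of index $n$ in $\pi_1(E,S_E)$ grows faster than any power of $n$.
    Consequently, for every $d$, the probability that $d$ Haar-random elements topologically generate $\pi_1(E,S_E)$ is zero.
\end{corollary}

Our covers are the splitting fields of systems
\begin{equation*}
    L(z) = h_1 F_1(z)^Q + \dots + h_r F_r(z)^Q, \qquad z = (z_1, \dots, z_N).
\end{equation*}
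Here $L$ is an additive polynomial, $Q$ is a power of $p$, the $h_s \in K$ are fixed, and the $F_s$ are polynomial vector fields of bounded degree.
This is a nonlinear variant of the use of Lang's isogeny~\cite{lang} to build covers, as in the work of Nori~\cite{nori}.
Each $h_s$ has a single pole, at which the others vanish. The ramification at that place then sees only one term, which is in the spirit of Harbater's patching~\cite{harbater}.
The Galois group, on the other hand, sees all the terms together.
That a few polynomial transvections can generate large alternating groups is known from the work of Caprace and Kassabov~\cite{CK} and from the theory of reversible circuits; we prove the version that we need.
The method depends on the Frobenius map, and it says nothing about number fields.

In Section~\ref{sec:shears} we construct the covers and describe their Galois groups.
In Section~\ref{sec:primepower} we give a criterion for these groups to be alternating and apply it to prime power degrees.
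In Section~\ref{sec:general} we treat arbitrary degrees and prove the results above.
All of this rests on local estimates which are uniform in $N$, and these are proved in Section~\ref{sec:local}.

\section{Covers attached to polynomial shears}
\label{sec:shears}

A \emph{shear} on $\A^N$ is a vector $F = (f_1, \dots, f_N)$ of polynomials in $\F_p[z_1, \dots, z_N]$ for which there is a set $I$ of indices, called the targets, such that $f_i = 0$ for $i \notin I$ and no $f_i$ involves a variable $z_j$ with $j \in I$.
We also write $F = \sum f_i \partial_{z_i}$.
A \emph{face} of $\A^N$ is an affine subspace obtained by setting some of the coordinates equal to $0$ or $1$.
We say that $F$ is \emph{tangent} to the face if, for each of these coordinates $z_i$, the polynomial $f_i$ vanishes identically on the face.

Throughout this section we fix positive integers $r$ and $D$, and a power $Q = p^\kappa$ with
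\begin{equation} \label{eqn:Q}
    Q \geq (2r + 5) D.
\end{equation}
Let $\F$ be the field with $Q^2$ elements. Powers, and polynomials in one variable, are applied to vectors coordinatewise.
A shear $F$ determines the permutations
\begin{equation*}
    [F]_\tau \colon \F^N \to \F^N, \qquad a \mapsto a + \tau F(a)^Q \qquad (\tau \in \F).
\end{equation*}
They preserve $Z(\F)$ for every face $Z$ to which $F$ is tangent.

We now choose some auxiliary data, which depend only on $K$, $S$, $r$, $D$ and $Q$. Let $C$ be the curve with function field $K$.
Pick a nonconstant $\theta \in K$, and put
\begin{equation*}
    V = \F_p + \F_p \theta + \dots + \F_p \theta^{2\kappa - 1}, \qquad L(T) = \prod_{a \in V} (T - a).
\end{equation*}
Then $L$ is a monic additive polynomial of degree $Q^2$, and its derivative is the constant $\prod_{a \neq 0} (-a)$.
By the nonvanishing of the Moore determinant, each linear form $\lambda \colon V \to \F_p$ is the restriction of an additive polynomial $L_\lambda \in K[T]$ of degree at most $Q^2/p$.
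The polynomial $L_\lambda^p - L_\lambda$ vanishes on $V$, so
\begin{equation} \label{eqn:gamma}
    L_\lambda^p - L_\lambda = \gamma_\lambda L \qquad \text{for some } \gamma_\lambda \in K.
\end{equation}
Let $\Lambda \subset K$ be the finite $\F_p$-vector space spanned by the elements $\gamma_\lambda \theta^{iQ}$, for all $\lambda$ and $0 \leq i \leq 2 \kappa D$.

Let $U \subset C$ be the open set on which all nonzero elements of $V$ are units.
Let $\Sigma$ be a finite set of places containing $S$, all zeros and poles of the nonzero elements of $V \cup \Lambda$, and at least one place of $U$.
Choose $b \geq 0$ such that $|v_P(a)| \leq b$ for all $P \in \Sigma$ and all nonzero $a \in V \cup \Lambda$.
Choose distinct places $P_1, \dots, P_r \notin \Sigma$ of a common degree, which is at least $\sum_{P \in \Sigma} \deg P$.
Finally, let $M$ be a multiple of $p$ with $M > 2 Q^2 b$ and $M \geq 2 g(C)$, and put
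\begin{equation*}
    m = (r+1) M + 1.
\end{equation*}
Note that $m$ is prime to $p$ and that $m \leq (r+2)M$. The divisor
\begin{equation*}
    (m-1) P_s - M \sum_{s' \neq s} P_{s'} - M \sum_{P \in \Sigma} P
\end{equation*}
has degree at least $M$. By Riemann--Roch there is therefore a function $h_s \in K$ whose only pole is $P_s$, of order exactly $m$, and which vanishes to order at least $M$ on $\Sigma$ and at the other $P_{s'}$.

For any $N$ and any list $\mathbf{F} = (F_1, \dots, F_r)$ of shears on $\A^N$ of degree at most $D$, we consider the system
\begin{equation} \label{eqn:system}
    L(z) = \sum_{s=1}^r h_s F_s(z)^Q.
\end{equation}

\begin{lemma} \label{lemma:etale}
    The equations $L(z) = \sum_s t_s F_s(z)^Q$ define a finite \'etale cover $\mathcal{X}_{\mathbf{F}}$ of $\A^r \times U$ of degree $Q^{2N}$, where $t_1, \dots, t_r$ are the coordinates on $\A^r$.
\end{lemma}

\begin{proof}
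    As $QD < Q^2$, the $i$-th equation expresses $z_i^{Q^2}$ through terms of smaller total degree.
    These leading monomials are pairwise coprime, so the coordinate ring is free on the monomials with all exponents less than $Q^2$.
    The right hand side has derivative zero. Hence the Jacobian matrix is the scalar $L'$, which is a unit on $U$.
\end{proof}

In particular, \eqref{eqn:system} has $Q^{2N}$ solutions, and their coordinates generate a Galois extension $K_{\mathbf{F}}$ of $K$.
Let $E_0$ be the extension of $K$ generated by the roots of
\begin{equation*}
    Y^p - Y = \gamma h_s \qquad (\gamma \in \Lambda, \ 1 \leq s \leq r).
\end{equation*}
It is finite and abelian, and it depends neither on $N$ nor on $\mathbf{F}$. Since $M > b$, the places of $S$ split completely in $E_0$.

\begin{theorem} \label{thm:shears}
    Let $\mathbf{F}$ be a list of $r$ shears on $\A^N$ of degree at most $D$.
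    \begin{enumerate}
        \item The extension $K_{\mathbf{F}} E_0 / E_0$ is everywhere unramified, and $S$ splits completely in $K_{\mathbf{F}}$.
        \item The solutions of \eqref{eqn:system} can be labelled by $\F^N$ in such a way that $\Gal(K_{\mathbf{F}}/K)$ contains all the permutations $[F_s]_\tau$, and preserves $Z(\F)$ for every face $Z$ to which all the $F_s$ are tangent.
        \item For a direct sum $(F_s \oplus F'_s)_s$ on $\A^N \times \A^{N'}$, the labelling is the product of the labellings of the two summands.
    \end{enumerate}
\end{theorem}

The proof uses the following description of the local splitting fields, which we establish in Section~\ref{sec:local}.

\begin{proposition} \label{prop:local}
    Let $P$ be a place of $K$. Either let $\KK$ be the completion of $K$ at $P$ and $t = (1, \dots, 1)$, or let $\KK$ be the completion of $K \Fbar$ at a place above $P$ and $t \in (\Fbar^\times)^r$.
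    Let $\KK_t$ be the extension of $\KK$ generated by the solutions of
    \begin{equation} \label{eqn:system-t}
        L(z) = \sum_{s=1}^r t_s h_s F_s(z)^Q.
    \end{equation}
    \begin{enumerate}
        \item If $P \in \Sigma$, then $\KK_t = \KK$.
        \item If $P = P_s$, then $\KK_t$ is generated by the roots of $Y^p - Y = t_s \gamma h_s$ for $\gamma \in \Lambda_s$, where $\Lambda_s$ is a subspace of $\Lambda$ depending only on $F_s$.
    \end{enumerate}
\end{proposition}

We also use a theorem of Deligne and Laumon~\cite[Th\'eor\`eme 2.1.1 and Corollaire 2.1.2]{laumon}, in the following form.
Let $\mathcal{B}$ be a connected variety over $\Fbar$, let $U'$ be a dense open subset of $C_{\Fbar}$, and let $\mathcal{G}$ be a lisse sheaf of $\F_\ell$-vector spaces on $\mathcal{B} \times U'$, where $\ell \neq p$.
Suppose that the sum of the Swan conductors of $\mathcal{G}$ on $\{t\} \times U'$ is the same for all closed points $t$ of $\mathcal{B}$.
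Then the higher direct images with compact support of $\mathcal{G}$ on $\mathcal{B}$ are lisse.

\begin{proof}[Proof of Theorem~\ref{thm:shears}]
    By Lemma~\ref{lemma:etale}, the extension $K_{\mathbf{F}}/K$ is unramified outside $\Sigma \cup \{P_1, \dots, P_r\}$.
    By Proposition~\ref{prop:local}, the places of $\Sigma$ split completely in it, and its completion at $P_s$ is contained in that of $E_0$. This proves (1).

    For the rest of the proof we work over $\Fbar$.
    Choose a point $x_0$ of $C$ at which the value of $\theta$ generates $\F$ over $\F_p$.
    Evaluation at $x_0$ maps $V$ bijectively onto $\F$. Hence $x_0 \in U$, the polynomial $L$ specializes to $T^{Q^2} - T$, and the fibre of $\mathcal{X}_{\mathbf{F}}$ over $(0, x_0)$ is $\F^N$.
    Let $G \subset \Sym(\F^N)$ be the image of the fundamental group of $\A^r \times U$ at this base point.

    Over the $t_s$-axis in $\A^r \times \{x_0\}$, the solutions are
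    \begin{equation*}
        z = a + Y F_s(a)^Q, \qquad a \in \F^N,
    \end{equation*}
    where $Y$ is a root of $Y^{Q^2} - Y = t_s$. Indeed, $F_s(z) = F_s(a)$ because $F_s$ is a shear.
    The equation for $Y$ defines a connected cover of the axis with group $\F$, so $G$ contains every $[F_s]_\tau$.

    Next we show that the monodromy does not shrink when we restrict to the curve $t_s = h_s(x)$.
    Let $U' = U \setminus \{P_1, \dots, P_r\}$, and consider the birational morphism
    \begin{equation*}
        \psi \colon \Gm^r \times U' \to \A^r \times U, \qquad (t, x) \mapsto \bigl(t_1 h_1(x), \dots, t_r h_r(x), x \bigr).
    \end{equation*}
    Let $W$ be the pullback by $\psi$ of the connected $G$-torsor attached to $\mathcal{X}_{\mathbf{F}}$. It is smooth and connected.
    If $x_1$ is a point of $U$ lying over $\Sigma$, then $\psi$ contracts $\Gm^r \times \{x_1\}$ to a point, so $W \to \Gm^r$ has a section.
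    The generic fibre of $W \to \Gm^r$ is thus connected and has a rational point, and so it is geometrically connected.

    Let $\mathcal{G}$ be the direct image of the constant sheaf $\F_\ell$ from $W$ to $\Gm^r \times U'$, and let $t \in (\Fbar^\times)^r$.
    By Proposition~\ref{prop:local}, the restriction of $\mathcal{G}$ to $\{t\} \times U'$ is unramified at the points of $C \setminus U$, which all lie over $\Sigma$.
    At a point over $P_s$, the function $t_s \gamma h_s$ has a pole of order exactly $m$ for each nonzero $\gamma \in \Lambda_s$.
    As $m$ is prime to $p$, the inertia group there has order $|\Lambda_s|$ and all of its nontrivial characters have Swan conductor $m$.
    So $\mathcal{G}$ has Swan conductor
    \begin{equation*}
        m \, |G| \bigl( 1 - |\Lambda_s|^{-1} \bigr)
    \end{equation*}
    at this point, independently of $t$.
    By the theorem of Deligne and Laumon, $H^2_c(W_t, \F_\ell)$ has the same dimension for all geometric fibres $W_t$.
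    This dimension is the number of connected components, so every fibre is connected.
    Taking $t = (1, \dots, 1)$, we see that the fundamental group of the curve $t_s = h_s(x)$ maps onto $G$.

    Choose once and for all an \'etale path in $\A^r \times U$ from $(0,x_0)$ to a geometric generic point of this curve.
    It labels the solutions of \eqref{eqn:system} by $\F^N$, for all $\mathbf{F}$ simultaneously, and it identifies $\Gal(K_{\mathbf{F}} \Fbar / K \Fbar)$ with $G$.
    The labelling is compatible with fibre products, which gives (3).

    Finally, let $Z$ be a face to which all the $F_s$ are tangent.
    As $L(0) = L(1) = 0$, the equations for the fixed coordinates hold identically on $Z$, and the remaining equations form a system of the same kind in fewer variables.
    By Lemma~\ref{lemma:etale}, the locus $z \in Z$ in $\mathcal{X}_{\mathbf{F}}$ is a finite \'etale subcover.
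    Hence $Z(\F)$ labels exactly the solutions that lie in $Z$, and this set is preserved by $\Gal(K_{\mathbf{F}}/K)$.
\end{proof}

\section{Alternating covers of prime power degree}
\label{sec:primepower}

To apply Theorem~\ref{thm:shears} we need large alternating groups which are generated by a bounded number of shears of bounded degree.
From now on we take $r = 23$ and $D \geq 3$. Shorter lists of shears are padded with zeros.

Let $k \geq 1$ and $J \subset \{1, \dots, k\}$. We work in the affine space with coordinates
\begin{equation*}
    w_1, \ w_2, \ c, \ y_1, \dots, y_{2k}, \quad \text{and} \quad \alpha_j, \ \beta_j \ \ (j \in J).
\end{equation*}
Let $\Omega_0$ be the set of $\F$-points with $(\alpha_j, \beta_j) \neq (0,0)$ for all $j \in J$, and let $\Omega^* \subset \Omega_0$ be the subset where $c \neq 0$.
The \emph{basic shears} are the following nineteen:
\begin{enumerate}
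    \item[(a)] $c \, \partial_{w_1}$, \ $c \, \partial_{w_2}$, \ $w_1 \partial_c$ \ and \ $w_2 \partial_c$;
    \item[(b)] $f w_2 \partial_{w_1}$ \ and \ $f w_1 \partial_{w_2}$, for $f \in \{c, c^2, c y_1\}$;
    \item[(c)] $c \, w_1 \partial_{y_1}$;
    \item[(d)] $c \sum_i y_{i+1} \partial_{y_i}$ \ and \ $c \sum_i y_i \partial_{y_{i+1}}$, where $i$ runs either over the even or over the odd integers with $1 \leq i < 2k$;
    \item[(e)] $c \sum_{j \in J} y_j \beta_j \partial_{\alpha_j}$ \ and \ $c \sum_{j \in J} y_j \alpha_j \partial_{\beta_j}$;
    \item[(f)] $\sum_{j \in J} (\alpha_j - 1) \partial_{y_j}$ \ and \ $\sum_{j \in J} (\beta_j - 1) \partial_{y_j}$.
\end{enumerate}
They have degree at most $3$, and they are tangent to the faces $\alpha_j = \beta_j = 0$.
Let $\Gamma \subset \Sym(\Omega_0)$ be the group generated by the corresponding permutations $[F]_\tau$.

We write a point of $\Omega_0$ as $(w, \xi)$, where $w = (w_1, w_2)$ and $\xi$ collects the other coordinates.
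Let $\xi_0$ be given by $c = 1$, $y = 0$ and $\alpha_j = \beta_j = 1$ for all $j \in J$, and put $\Delta = \F^2 \times \{\xi_0\}$.

\begin{lemma} \label{lemma:orbit}
    The $\Gamma$-orbit of $(0, \xi_0)$ contains $\Omega^*$.
\end{lemma}

\begin{proof}
    Start from a point of $\Omega^*$. Using (a) we first make $w_1 = 1$ and then make $c = 1$.
    We claim that (c) and (d), which change only $y$, can now bring $y$ to $0$.
    Suppose that the last nonzero coordinate of $y$ is $y_i$, with $i > 1$.
    The shear in (d) containing the term $c y_i \partial_{y_{i-1}}$ lets us make $y_{i-1} \neq 0$, and then the one containing $c y_{i-1} \partial_{y_i}$ lets us make $y_i = 0$.
    Neither step changes $y_l$ for $l > i$. Repeating this, and using (c) for $y_1$, proves the claim.

    These steps are reversible, so $y$ can be moved to any value.
    When $y$ is the $j$-th unit vector, with $j \in J$, the shears (e) change only the pair $(\alpha_j, \beta_j)$, and they move it transitively through the nonzero pairs.
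    So we can make every pair equal to $(1,1)$. We then return $y$ to $0$, and use (a) to make $w = 0$.
\end{proof}

The next lemma multiplies functions by taking commutators, a device familiar from~\cite{BC}.

\begin{lemma} \label{lemma:support}
    The group $\Gamma$ contains every permutation which translates $\Delta$ and fixes all other points.
\end{lemma}

\begin{proof}
    Let $\mathcal{M}$ be the set of $\F$-valued functions $f(\xi)$ such that both maps
    \begin{equation*}
        w_1 \mapsto w_1 + \tau f w_2^Q \qquad \text{and} \qquad w_2 \mapsto w_2 + \tau f w_1^Q
    \end{equation*}
    lie in $\Gamma$ for all $\tau \in \F$.
    It is a vector space over $\F$, and by (b) it contains $c^Q$, $c^{2Q}$ and $(c y_1)^Q$.
    A product $\sigma$ of permutations of types (d) and (f) acts on $\xi$ alone, and conjugating by it shows that $f \circ \sigma \in \mathcal{M}$ whenever $f \in \mathcal{M}$.

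    For each $\xi \neq \xi_0$ there is an $f \in \mathcal{M}$ with $f(\xi) = 0$ and $f(\xi_0) \neq 0$.
    If $c(\xi) \neq 1$, we take $f = c^{2Q} - c(\xi)^Q c^Q$.
    If $c(\xi) = 1$, we can use (f) to make $y \neq 0$, and then (d) to make $y_1 \neq 0$.
    The resulting $\sigma$ fixes $\xi_0$ and does not change $c$, so we can take
    \begin{equation*}
        f = (c y_1)^Q \circ \sigma - y_1(\sigma \xi)^Q \, c^Q.
    \end{equation*}

    Now let $\mathcal{T}$ be the set of functions $g(\xi)$ such that $w_1 \mapsto w_1 + \tau g$ and $w_2 \mapsto w_2 + \tau g$ lie in $\Gamma$ for all $\tau$. By (a) it contains $c^Q$.
    The commutator of $w_2 \mapsto w_2 + g$ with $w_1 \mapsto w_1 + \tau f w_2^Q$ is $w_1 \mapsto w_1 \pm \tau f g^Q$, and the same holds with the two indices exchanged.
    Thus $f g^Q \in \mathcal{T}$ for $f \in \mathcal{M}$ and $g \in \mathcal{T}$.
    Starting with $g = c^Q$ and removing one point at a time from the support, we arrive at an element of $\mathcal{T}$ whose support is $\{\xi_0\}$.
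\end{proof}

\begin{proposition} \label{prop:alt}
    Let $\Omega$ be a $\Gamma$-stable set with $\Omega^* \subset \Omega \subset \Omega_0$, and let $G \subset \Sym(\Omega)$ be a group containing the image of $\Gamma$.
    If every $G$-orbit meets $\Omega^*$, then $G$ contains $\Alt(\Omega)$.
\end{proposition}

\begin{proof}
    By Lemma~\ref{lemma:orbit}, the group $G$ is transitive.
    Let $X$ be a block for $G$ which contains $(0, \xi_0)$ and some other point. We first check that $\Delta \subset X$.
    If $X$ has a point outside $\Delta$, then $X$ is stable under the permutations of Lemma~\ref{lemma:support}, which are transitive on $\Delta$.
    Otherwise we use the shears (b), which fix $(0, \xi_0)$ and act transitively on the rest of $\Delta$.

    Each generator of $\Gamma$ either preserves $\Delta$ or fixes $(0, \xi_0)$, and so it preserves $X$.
    By Lemma~\ref{lemma:orbit}, the block $X$ contains $\Omega^*$, which is more than half of $\Omega$. Hence $X = \Omega$ and $G$ is primitive.

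    Marggraf's theorem~\cite[Theorem 13.5]{wielandt} states that a primitive group of degree $n$ contains $A_n$ if it has a subgroup which is transitive on a set $\Delta$ with $1 < |\Delta| < n/2$ and which fixes all other points.
    Lemma~\ref{lemma:support} provides such a subgroup.
\end{proof}

\begin{corollary}
    For every $k \geq 1$ and $n = Q^{4k+6}$, the field $E_0$ has an everywhere unramified extension with group $A_n$ or $S_n$ in which the places above $S$ split completely.
\end{corollary}

\begin{proof}
    Take $J = \emptyset$ and $\Omega = \Omega_0 = \F^{2k+3}$, and let $\mathbf{F}$ consist of the basic shears and $\partial_c$.
    By Theorem~\ref{thm:shears} and Proposition~\ref{prop:alt}, the group $\Gal(K_{\mathbf{F}}/K)$ contains $A_n$.
    As $E_0/K$ is abelian and $A_n$ is perfect, so does $\Gal(K_{\mathbf{F}} E_0/E_0)$.
\end{proof}

\section{Alternating covers of arbitrary degree}
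\label{sec:general}

To reach a given degree $n$, we choose $\Omega_0$ with slightly more than $n$ points and delete faces according to the digits of the excess.
Put $\rho = Q^2$ and $R = \rho^4$. We take $k > R$ and $J \subset \{R+1, \dots, k\}$, and we set
\begin{equation*}
    \rho_j = \begin{cases} \rho^2 (\rho^2 - 1) & j \in J, \\ \rho^2 & j \notin J, \end{cases}
    \qquad\quad
    n_j = \prod_{j < l \leq k} \rho_l.
\end{equation*}
Then $|\Omega_0| = \rho^{2k+3} (\rho^2 - 1)^{|J|} = \rho^{2R+3} n_R$.

\begin{lemma} \label{lemma:digits}
    For every sufficiently large $n$ we can choose $k \asymp \log n$, the set $J$, and integers $0 \leq d_j < R$ such that
    \begin{equation*}
        n = |\Omega_0| - \sum_{R < j \leq k} d_j n_j.
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $\eta = \rho^{-2R-3}$. The ratio of $\log(\rho^2 - 1)$ to $\log \rho^2$ is irrational.
    So there is an $e_0$ such that the numbers $e \log (\rho^2 - 1)$ with $0 \leq e \leq e_0$ meet every interval of length $\eta$ modulo $\log \rho^2$.
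    For large $n$ we can therefore find $k > R + e_0$ and $J$ with $|J| \leq e_0$ such that
    \begin{equation*}
        \log n \leq \log |\Omega_0| \leq \log n + \eta.
    \end{equation*}
    This gives $k \asymp \log n$ and $0 \leq |\Omega_0| - n < \eta |\Omega_0| = n_R$.
    We let the $d_j < \rho_j$ be the digits of $|\Omega_0| - n$ in the mixed radix $\rho_{R+1}, \dots, \rho_k$.
\end{proof}

It is convenient to rename the coordinates. We write
\begin{equation*}
    u_0 = c, \qquad u_j = y_j, \qquad x_j = y_{k+j} \qquad (1 \leq j \leq k),
\end{equation*}
and we let $u_{k+1}$ denote the constant $1$.
For $R < j \leq k$ and $1 \leq i \leq d_j$, let $Z_{i,j}$ be the face
\begin{gather*}
    w = 0, \qquad u_0 = \dots = u_j = 0, \qquad \alpha_l = \beta_l = 1 \ \ (l \in J, \ l \leq j), \\
    x_i = x_j = 1, \qquad x_l = 0 \ \ (l < j, \ l \neq i).
\end{gather*}
These faces are disjoint, because $i$ and $j$ are the positions of the first two nonzero coordinates of $x$.
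Each $Z_{i,j}$ contains exactly $n_j$ points of $\Omega_0$. Hence
\begin{equation*}
    \Omega = \Omega_0 \setminus \bigcup_{i,j} Z_{i,j}(\F)
\end{equation*}
has exactly $n$ points, and it contains $\Omega^*$.

The basic shears are tangent to every $Z_{i,j}$. Indeed, those of types (a)--(e) vanish on it, and the components of (f) along $u_l$ vanish on it for $l \leq j$.
We need three more shears. Put $\Psi_0 = 1$ and
\begin{align*}
    \Phi_l &= x_l (x_1 + \dots + x_l - 1), & \Psi_l &= 1 && (1 \leq l \leq R), \\
    \Phi_l &= x_l (x_1 + \dots + x_{d_l} - x_l), & \Psi_l &= 1 - x_l && (R < l \leq k),
\end{align*}
and consider
\begin{equation} \label{eqn:escape}
    \sum_{l=1}^k \Phi_l \, \partial_{u_l},
    \qquad
    \sum_{\substack{0 \leq l \leq k \\ l \text{ even}}} \Psi_l u_{l+1} \partial_{u_l},
    \qquad
    \sum_{\substack{0 \leq l \leq k \\ l \text{ odd}}} \Psi_l u_{l+1} \partial_{u_l}.
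\end{equation}
On $Z_{i,j}$ we have $\Phi_l = 0$ for $l \leq j$, where the case $l = j$ uses $i \leq d_j$. We also have $u_{l+1} = 0$ for $l < j$, and $\Psi_j = 0$.
So these shears are tangent to every $Z_{i,j}$, as well as to the faces $\alpha_j = \beta_j = 0$.

\begin{proposition} \label{prop:alln}
    The permutations attached to the basic shears and to the shears \eqref{eqn:escape} generate a subgroup of $\Sym(\Omega)$ containing $\Alt(\Omega)$.
\end{proposition}

\begin{proof}
    By Proposition~\ref{prop:alt}, it is enough to move a given point of $\Omega$ with $u_0 = 0$ to one with $u_0 \neq 0$.
    If $w \neq 0$ we use (a), so assume that $w = 0$.
    Let $j \geq 1$ be the smallest index for which
    \begin{equation*}
        u_j \neq 0, \qquad \text{or} \quad \Phi_j \neq 0, \qquad \text{or} \quad j \in J \text{ and } (\alpha_j, \beta_j) \neq (1,1).
    \end{equation*}
    Such an index $j \leq k+1$ exists because $u_{k+1} = 1$.

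    We claim that $x_l = 0$ for $R < l < j$. If not, let $l$ be the smallest index in this range with $x_l \neq 0$.
    The equations $\Phi_1 = \dots = \Phi_R = 0$ force $(x_1, \dots, x_R)$ to be zero or a unit vector.
    From $\Phi_l = 0$ we get $x_l = x_1 + \dots + x_{d_l}$. So $x_l = 1$, and $(x_1, \dots, x_R)$ is the $i$-th unit vector for some $i \leq d_l$.
    Then our point lies in $Z_{i,l}$, which is a contradiction.

    It follows that $\Psi_l = 1$ for all $l < j$. This remains true when we apply (f) or \eqref{eqn:escape}, since these shears do not change $x$.
    If $u_j = 0$, we make it nonzero using (f) or the first shear in \eqref{eqn:escape}.
    The other two shears in \eqref{eqn:escape} then let us make $u_{j-1}, u_{j-2}, \dots, u_0$ nonzero, one after another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
    Take $D \geq 3$ with $D - 1 > B$, and choose $Q$ as in \eqref{eqn:Q}.
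    Let $E_1$ be the maximal unramified abelian extension of $E_0$ in which the places above $S$ split completely. It is finite over $E_0$.

    Let $n$ be large. To the twenty-two shears of Proposition~\ref{prop:alln} we add
    \begin{equation*}
        F_\varphi = c \, \varphi(y_1, \dots, y_{2k}) \, \partial_{w_1},
    \end{equation*}
    where $\varphi$ is any $\F_p$-linear combination of squarefree monomials of degree $D - 1$.
    This shear is also tangent to all the faces that we removed.
    By Theorem~\ref{thm:shears}, the $n$ solutions labelled by $\Omega$ generate a Galois extension $K_\varphi/K$, and by Proposition~\ref{prop:alln} its group contains $\Alt(\Omega)$.
    The extension $K_\varphi E_0/E_0$ is unramified and split above $S$, so its sign character becomes trivial over $E_1$.
    Since $E_1/E_0$ and $E_0/K$ are abelian and $\Alt(\Omega)$ is perfect, we conclude that
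    \begin{equation*}
        \Gal(K_\varphi E_1/E_1) = \Alt(\Omega) \cong A_n.
    \end{equation*}

    Now let $\varphi \neq \varphi'$, and apply Theorem~\ref{thm:shears} to the direct sum of the two systems.
    The group $H = \Gal(K_\varphi K_{\varphi'}/K) \subset \Sym(\Omega)^2$ contains $(\pi, \pi)$ for all $\pi \in \Alt(\Omega)$, because the two systems share twenty-two shears.
    It also contains $(\sigma, \sigma')$, where $\sigma = [F_\varphi]_1$ and $\sigma' = [F_{\varphi'}]_1$.
    These two permutations differ on $\Omega^*$, since $\varphi$ and $\varphi'$ define different functions.
    As $\Alt(\Omega)$ has trivial centralizer, $\sigma \pi \sigma^{-1} \neq \sigma' \pi \sigma'^{-1}$ for some even $\pi$.
    So $H \cap \Alt(\Omega)^2$ strictly contains the diagonal, and by simplicity it equals $\Alt(\Omega)^2$.
    This perfect group survives over $E_1$, and therefore $K_\varphi E_1 \neq K_{\varphi'} E_1$.

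    The number of choices of $\varphi$ is $p^{\binom{2k}{D-1}}$, and $k \asymp \log n$.
    Hence there is an $n_0 \geq 5$ such that, for $n \geq n_0$, the field $E_1$ has at least $\exp\bigl( (\log n)^B \bigr) + 1$ extensions of the required kind.

    It remains to deal with $n < n_0$. Let $E'$ be one of the extensions of $E_1$ that we found for the degree $n_0^2$.
    Its group contains $\prod_{3 \leq n < n_0} A_n$, and we let $E$ be the fixed field of this subgroup.
    The subextensions of $E'/E$ settle the case $n < n_0$.
    A family of distinct Galois extensions with nonabelian simple groups is linearly disjoint.
    So the extensions of $E_1$ found above, other than $E'$, keep their groups and remain distinct over $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:good}]
    Apply Theorem~\ref{introthm:main} to $K = \F_q(X)$, with $S$ the set of all rational places, and let $C$ be the curve with function field $E$.
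    Since rational places split, $E$ and its $A_n$-extensions have constant field $\F_q$.
    We have $g(C) \geq 2$ because $C$ has geometrically connected nonabelian unramified covers.
    Every rational point of $C$ splits completely in $C_n$, so equality holds in \eqref{eqn:ratio} for the set $C(\F_q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:pfg}]
    A point stabilizer in an $A_n$-quotient gives a maximal open subgroup of index $n$, and different extensions give subgroups with different normal cores. This proves the first statement.
    By a theorem of Mann and Shalev~\cite{MS}, a profinite group which is generated with positive probability by some finite number of random elements has only polynomially many maximal open subgroups of index $n$. This proves the second statement.
\end{proof}

\section{Uniform local estimates}
\label{sec:local}

In this section we prove Proposition~\ref{prop:local}, using the notation of Section~\ref{sec:shears}.
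The argument is of the same type as Krasner's lemma: we attach to each solution of \eqref{eqn:system-t} a nearby solution of a simpler system, and show that it is determined by this approximation.
The exponent $Q$ in \eqref{eqn:system-t} is chosen to lie well between $1$ and $\deg L = Q^2$. Since it is much smaller than $\deg L$, the solutions have small poles. Since it is much larger than $1$, small errors in $z$ have a negligible effect on the right hand side.

Let $v$ be the normalized valuation of $\KK$, extended to an algebraic closure. For a vector $z$ we put $v(z) = \min_i v(z_i)$.
If $f$ is a polynomial over $\F_p$ of degree at most $D$, and if $v(z), v(z') \geq -\nu$ with $\nu \geq 0$, then
\begin{equation} \label{eqn:lipschitz}
    v\bigl( f(z) \bigr) \geq -D\nu, \qquad v\bigl( f(z) - f(z') \bigr) \geq v(z - z') - D\nu.
\end{equation}
These bounds do not depend on the number of variables.

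\begin{lemma} \label{lemma:split}
    If $P \in \Sigma$, then all solutions of \eqref{eqn:system-t} lie in $\KK^N$.
\end{lemma}

\begin{proof}
    Let $z$ be a solution. If $v(z) = -\nu < -b$, then $v(L(z)) = -Q^2 \nu$, while the right hand side of \eqref{eqn:system-t} has valuation at least $M - QD\nu$. This is impossible, so $v(z) \geq -b$. It follows that
    \begin{equation*}
        v\bigl( L(z) \bigr) \geq M - QDb > Q^2 b.
    \end{equation*}
    Each $L(z_i)$ is a product of $Q^2$ factors $z_i - a$ with $a \in V$, so there is a $z^\circ \in V^N$ with $v(z - z^\circ) > b$.
    It is unique, because the nonzero elements of $V$ have valuation at most $b$.

    Suppose that two different solutions $z$ and $z'$ have the same $z^\circ$, and put $\mu = v(z - z') > b$.
    By additivity,
    \begin{equation*}
        v\bigl( L(z) - L(z') \bigr) = \mu + \sum_{0 \neq a \in V} v(a) \leq \mu + Q^2 b.
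    \end{equation*}
    By \eqref{eqn:system-t} and \eqref{eqn:lipschitz}, the same quantity is at least $M + Q(\mu - Db) > Q\mu + Q^2 b$. This is a contradiction.
    So the map $z \mapsto z^\circ$ is injective. It commutes with the Galois group of $\KK$, which acts trivially on $V^N$. The solutions are separable by Lemma~\ref{lemma:etale}, so they are rational over $\KK$.
\end{proof}

\begin{lemma} \label{lemma:pole}
    If $P = P_s$, there is a Galois equivariant bijection between the solutions of \eqref{eqn:system-t} and the solutions of
    \begin{equation} \label{eqn:one-shear}
        L(z) = t_s h_s F_s(z)^Q.
    \end{equation}
\end{lemma}

\begin{proof}
    The nonzero elements of $V$ are units at $P_s$, so $L$ has the following properties.
    If $v(\zeta) < 0$, then $v(L(\zeta)) = Q^2 v(\zeta)$. If $v(\zeta) > 0$, then $v(L(\zeta)) = v(\zeta)$.
    If $v(L(\zeta)) > 0$, there is a unique $a \in V$ with $v(\zeta - a) > 0$.

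    Let $z$ be a solution of \eqref{eqn:system-t}, and let $\nu = \max(0, -v(z))$.
    Comparing the two sides gives $Q^2 \nu \leq m + QD\nu$. By \eqref{eqn:Q},
    \begin{equation} \label{eqn:size}
        QD\nu \leq \frac{Dm}{Q - D} \leq \frac{D(r+2)M}{(2r+4)D} = \frac{M}{2}.
    \end{equation}
    Hence each term of \eqref{eqn:system-t} with index $s' \neq s$ has valuation at least $M/2$.

    Write $F_s = (f_1, \dots, f_N)$, and let $I$ be its set of targets.
    For $i \notin I$ we now have $v(L(z_i)) \geq M/2$, so there is a unique $z_i^\circ \in V$ with $v(z_i - z_i^\circ) \geq M/2$.
    The polynomials $f_i$ involve only these coordinates, so the values $f_i(z^\circ)$ are already defined.
    Since these coordinates are integral,
    \begin{equation*}
        v\bigl( h_s f_i(z)^Q - h_s f_i(z^\circ)^Q \bigr) \geq \frac{QM}{2} - m > 0.
    \end{equation*}
    For $i \in I$, therefore, $L(z_i) - t_s h_s f_i(z^\circ)^Q$ has positive valuation.
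    By additivity, the equation $L(T) = t_s h_s f_i(z^\circ)^Q$ has a unique root $z_i^\circ$ with $v(z_i - z_i^\circ) > 0$.
    We have thus found a unique solution $z^\circ$ of \eqref{eqn:one-shear} with $v(z - z^\circ) > 0$. By uniqueness, the map $z \mapsto z^\circ$ is Galois equivariant.

    Suppose that two different solutions $z$ and $z'$ have the same image, and put $\mu = v(z - z') > 0$.
    Then $v(L(z_i) - L(z_i')) = v(z_i - z_i')$ for all $i$.
    By \eqref{eqn:lipschitz} and \eqref{eqn:size}, for $s' \neq s$ we have
    \begin{equation*}
        v\bigl( h_{s'} F_{s'}(z)^Q - h_{s'} F_{s'}(z')^Q \bigr) \geq \frac{M}{2} + Q\mu.
    \end{equation*}
    In particular $v(z_i - z_i') \geq M/2 + Q\mu$ for $i \notin I$, and so
    \begin{equation*}
        v\bigl( h_s F_s(z)^Q - h_s F_s(z')^Q \bigr) \geq Q \left( \frac{M}{2} + Q\mu \right) - m > Q\mu.
    \end{equation*}
    Together these give $\mu > Q\mu$, which is absurd.
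    So the map is injective, and it is bijective because both systems have $Q^{2N}$ solutions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
    Part (1) is Lemma~\ref{lemma:split}.
    For part (2), Lemma~\ref{lemma:pole} shows that $\KK_t$ is generated by the roots $\zeta$ of the equations
    \begin{equation*}
        L(\zeta) = t_s h_s f_i(a)^Q \qquad (1 \leq i \leq N, \ a \in V^N),
    \end{equation*}
    where $F_s = (f_1, \dots, f_N)$.
    An automorphism over $\KK$ sends $\zeta$ to $\zeta + a'$ for some $a' \in V$, and it then sends $L_\lambda(\zeta)$ to $L_\lambda(\zeta) + \lambda(a')$.
    So $\KK(\zeta)$ is generated by the elements $Y = L_\lambda(\zeta)$, as $\lambda$ runs over the linear forms on $V$. By \eqref{eqn:gamma}, they satisfy
    \begin{equation*}
        Y^p - Y = t_s \gamma_\lambda f_i(a)^Q h_s.
    \end{equation*}
    Each $f_i(a)$ is a polynomial in $\theta$ over $\F_p$ of degree at most $2\kappa D$, so $\gamma_\lambda f_i(a)^Q \in \Lambda$.
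    We take $\Lambda_s$ to be the span of these elements.
\end{proof}

\end{document}
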